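\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\Ex}{\mathbb E}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\cD}{\mathcal D}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\Leb}{\mathrm{Leb}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\var}{var}

\begin{document}

\title[Equilibrium Measures for Typical Conjugacy Classes]
{Equilibrium Measures at All Temperatures for Typical Conjugacy Classes of Interval Maps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{37D25, 37D35, 37E05}

\begin{abstract}
We study the potentials $-t\log|Dg|$ for smooth interval maps $g$ and show that, typically, the topological conjugacy class alone rules out phase transitions. For almost every value of the topological entropy, \emph{every} topologically exact $C^3$ unimodal map with this entropy, a non-flat critical point and hyperbolic repelling cycles has a unique equilibrium measure for each real $t$, and its pressure is real analytic on the whole line. We determine the size of the exceptional set of entropies: its Hausdorff measure for the gauge $r(\log\frac1r)^\gamma$ is zero for $\gamma<\frac12$ and infinite for $\gamma>\frac12$. We prove the same upper bound for the polynomially recurrent Collet-Eckmann classes crossed transversally by a family of unimodal or multimodal maps. In particular, we answer a question of Pesin and Senti.
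\end{abstract}

\maketitle

\section{Introduction}

In this paper we ask how often a smooth map $g$ of a compact interval has a phase transition. For an invariant Borel probability measure $\nu$ let $\chi(\nu)=\int\log|Dg|\,d\nu$, and set
$$
P(t)=\sup_\nu\{h_\nu(g)-t\chi(\nu)\},
$$
the supremum being over all such measures. A measure attaining it is an \emph{equilibrium measure} for $-t\log|Dg|$. We say that $g$ has a \emph{phase transition} if $P$ is not real analytic on $\R$.

Pesin and Senti \cite[Theorem 7.7]{PS} considered a transverse family of $S$-unimodal maps and a positive measure set of parameters $a$. They obtained a unique equilibrium measure, with exponential decay of correlations and the central limit theorem, for $t$ in an interval $(t_0(a),t_1(a))\supset[0,1]$. They asked whether, on a positive measure set of parameters, uniqueness holds for all real $t$ and the pressure is real analytic.

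After the work of Bruin and Todd \cite{BT} and of Iommi and Todd \cite{IT}, Przytycki and Rivera-Letelier \cite{PR} proved uniqueness and analyticity on the maximal interval $(t_-,t_+)$ outside which $P$ is linear; see also \cite{DT}. Their theorem does not say when $t_+=\infty$. Coronel and Rivera-Letelier \cite{CR1, CR2}, building on Makarov and Smirnov \cite{MS}, found quadratic maps with a non-recurrent critical point and $t_+<\infty$. Thus no condition of slow recurrence excludes a phase transition.

We show that typical combinatorics does exclude it, simultaneously for all smooth maps realizing that combinatorics. Let $\cG$ be the class of topologically exact $C^3$ interval maps whose critical points are non-flat interior turning points and whose cycles are hyperbolic repelling. Let $\cH_\gamma$ be the Hausdorff outer measure with gauge $r(\log\frac1r)^\gamma$, so that $\cH_0$ is Lebesgue measure. Our main result (Theorems \ref{entropy} and \ref{sharp}) is the following.

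\smallskip
\emph{Let $\mathcal E$ be the set of topological entropies of those unimodal maps in $\cG$ that have a phase transition. Then}
$$
\cH_\gamma(\mathcal E)=0\ \text{ for }\gamma<\tfrac12,\qquad
\cH_\gamma(\mathcal E)=\infty\ \text{ for }\gamma>\tfrac12 .
$$
\emph{If the entropy of a unimodal map in $\cG$ lies outside $\mathcal E$, then for every real $t$ the map has a unique equilibrium measure, which has exponential decay of correlations and satisfies the central limit theorem.}
\smallskip

This statement involves no family and no assumption of transversality, growth or recurrence. One exceptional set serves all maps and all critical orders.

Our method also applies to smooth families, unimodal or multimodal (Theorem \ref{multi}). For $S$-unimodal families we obtain the range $t\in\R$ for almost every transverse Collet-Eckmann parameter, and for all maps of the corresponding conjugacy class (Theorem \ref{uni}). This answers the question of \cite{PS} affirmatively on the transitive part of the dynamics. Some such restriction is necessary, since Dobbs \cite{Do} showed that the fixed end point and renormalization cause phase transitions. For non-renormalizable maps we also describe what happens on the whole interval.

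We do not decide the case $\gamma=\frac12$. Optimality of the exponent is proved for the entropy, and not for the parameter of a smooth family.

The exponent $\frac12$ has a simple origin. A phase transition forces the centered Birkhoff sums of $\log|Dg|$ along a critical orbit to stay above $-C\log n$, and a random walk stays positive for $n$ steps with probability of order $n^{-1/2}$. The difficulty is that $g$ ranges over an infinite-dimensional class and may be chosen after the orbit is known. We use the fact that the variation of a function is a topological invariant. It allows us to represent all the potentials of a conjugacy class as linear functionals of one random walk in $\ell^4$.

Several ingredients come from earlier work. The comparison of the critical exponent with the least Lyapunov exponent is the mechanism of \cite{MS, CR1}. Lemma \ref{key} adapts the Key Lemma of Inoquio-Renteria and Rivera-Letelier \cite{IR}. Binding periods are due to Benedicks and Carleson \cite{BC}, and discarding them from a sequence of measures is in the spirit of \cite{DT}. Avila and Moreira \cite{AM} proved equidistribution of typical critical orbits. Schnellmann \cite{Sch} and Aspenberg, Baladi and Persson \cite{ABP} proved invariance principles in the parameter for a fixed observable, and we follow them in passing from parameter to phase space on blocks of polynomial length. For the topological invariance of the Collet-Eckmann condition under slow recurrence see \cite{LW}.

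{\bf Structure of the paper.} Section \ref{maps} introduces our conditions on maps. In Section \ref{crit} we derive a necessary condition for a phase transition. In Section \ref{approx} we approximate the potentials of a conjugacy class, and in Section \ref{fam} we prove the upper bound for general families. Sections \ref{tent} and \ref{smooth} apply it to the entropy and to smooth families. Section \ref{opt} proves optimality.

\vskip.3in\noindent
{\bf Part I: General Families of Interval Maps.}

\section{Interval Maps and Their Properties}\label{maps}

Let $f\colon I\to I$ be continuous and piecewise strictly monotone, with a finite non-empty set $\cC$ of interior turning points. The components of $I\setminus\cC$ are the \emph{laps}. Write $d(x)=\dist(x,\cC)$ and $S_n\psi=\sum_{l<n}\psi\circ f^l$, and for $c\in\cC$ set
$$
D_n=D_n(c)=|Df^n(f(c))|.
$$
The map is \emph{Collet-Eckmann} if $\liminf\frac1n\log D_n(c)>0$ for all $c$. We use the following conditions, in which $K\ge3$ and $K^{-1}\le|I|\le1$.
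\begin{enumerate}
\item[(H1)] $f$ is $C^2$ on $I\setminus\cC$, with $K^{-1}d^K\le|Df|\le K$ and $|D^2f|\le Kd^{-K}$.
\item[(H2)] If $W$ is an interval and $f^n(W)\ne I$, then $|W|\le Ke^{-n/K}$.
\item[(H3)] There is an invariant probability measure $\mu=\rho\,dx$ with $\rho\ge K^{-1}$ and $\mu(W)\le K|W|^{1/K}$ for all intervals $W$, such that for Lipschitz $\psi$ and bounded $v$,
$$
\Bigl|\int\psi\cdot v\circ f^n\,d\mu-\mu(\psi)\mu(v)\Bigr|\le Ke^{-n/K}\|\psi\|_\Lip\|v\|_\infty .
$$
\item[(H4)] $d(f^{n+1}(c))\ge(n+2)^{-K}$ for all $c\in\cC$ and $n\ge0$.
\end{enumerate}
The norm $\|\cdot\|_\Lip$ includes the supremum norm. The letter $C$ stands for positive constants that depend only on $K$ and the number of turning points, unless we say otherwise.

A critical point $c$ of $g$ is \emph{non-flat} of order $\ell_c\ge2$ if $g(x)=g(c)\pm|\theta(x)|^{\ell_c}$ near $c$, where $\theta$ is a local $C^3$ diffeomorphism with $\theta(c)=0$. Every $g\in\cG$ satisfies (H1) after rescaling. Since $\log|Dg|$ is monotone on each side near a critical point, for some $K$ we also have
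\begin{equation}\label{var}
\var\bigl(\max\{\log|Dg|,-M\}\bigr)\le K(1+M)\qquad(M\ge0).
\end{equation}
Let $\chi_{\inf}$ and $\chi_{\sup}$ be the infimum and the supremum of $\chi(\nu)$. We rely on two known results.

\begin{proposition}[{\cite[Theorem A]{PR}}]\label{PRL}
A map $g\in\cG$ has no phase transition if and only if
\begin{equation}\label{gap}
P(t)>\max\{-t\chi_{\inf},-t\chi_{\sup}\}\quad\text{for all }t\in\R .
\end{equation}
In this case for every $t$ there is a unique equilibrium measure. It is mixing, has exponential decay of correlations and satisfies the central limit theorem for Lipschitz functions.
\end{proposition}

\begin{proposition}[\cite{RL, PR}]\label{CE}
A Collet-Eckmann map in $\cG$ has $\chi_{\inf}>0$ and satisfies (H2) and (H3).
\end{proposition}

Here (H2) is exponential shrinking of components combined with exactness. This, $\chi_{\inf}>0$, exponential mixing, and $\rho\in L^p$ for some $p>1$ are Corollaries A and B of \cite{RL}, in the versions given there for $C^3$ maps. The lower bound for $\rho$ is part 3 of \cite[Theorem A]{PR} with $t=1$.

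\begin{lemma}\label{dist}
Assume (H1) and (H2). There is $\varepsilon=\varepsilon(K)>0$ such that the following holds for all small $r$. Suppose that $d(f^{n-j}x)\ge(re^{-j})^\varepsilon$ for $1\le j\le n$.
\begin{enumerate}
\item[1.] If $W\ni x$ is an interval with $|f^n(W)|\le r$, then $f^j(W)\cap\cC=\emptyset$ for $j<n$, and $\log|Df^n|$ oscillates by at most $r^\varepsilon$ on $W$.
\item[2.] If also $\dist(x,\partial I)\ge(re^{-n})^\varepsilon$, then $W$ can be chosen so that $f^n(W)$ is the closed interval of length $r$ centered at $f^n(x)$.
\end{enumerate}
\end{lemma}
\begin{proof}
We have $f^{n+k}(W)\neq I$ as long as $K^kr<|I|$. So (H2) gives $|f^{n-j}(W)|\le C(re^{-j})^\alpha$ with $\alpha=1/(K\log K)$. For $\varepsilon=\alpha/(4K+4)$ this is less than half of $d(f^{n-j}x)$. Since $|D\log|Df||\le K^2d^{-2K}$, the oscillation is at most $C\sum_j(re^{-j})^{\alpha/2}\le r^\varepsilon$. For the second statement take the component containing $x$ of the preimage of the given interval. It is too short to meet $\partial I$, so it is mapped onto.
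\end{proof}

We record two consequences. First, assume (H4). Take $r=(n+2)^{-A}$ with $A$ large, and $W\ni f^{j+1}(c)$ with $|f^{n-j}(W)|=r$. The lemma and (H2) give
\begin{equation}\label{growth}
D_n\ge(n+2)^{-C}e^{(n-j)/K}D_j\qquad(0\le j\le n).
\end{equation}
Second, let $\nu$ be invariant with $\log\dist(\cdot,\cC\cup\partial I)\in L^1(\nu)$. Almost every backward orbit $(y_n)_{n\ge0}$ approaches $\cC\cup\partial I$ only subexponentially. Hence:
\begin{enumerate}
\item[(B)] on every small closed interval $B$ centered at $y_0$ there are inverse branches $G_n$ of $f^n$ with $G_n(y_0)=y_n$, such that $G_n(B)\cap\cC=\emptyset$, $|G_n(B)|\to0$, and $\log|DG_n|$ oscillates by at most $1$.
\end{enumerate}

\begin{lemma}\label{mix}
Assume (H1)--(H3). For every interval $W$, the total variation norm of $f^k_*(\Leb|W)-|W|\mu$ is at most $Ce^{-k/C}$.
\end{lemma}
\begin{proof}
Let $\rho_k$ be the density of $f_*^k\Leb$, extended by zero to $\R$. As $\Leb\le K\mu$, the points $x$ violating one of the hypotheses of Lemma \ref{dist} with $n=k$ have measure at most $Cr^{1/C}$. Let $x$ be any other point and $|\delta|\le r/2$. Then $f^k(x)+\delta$ has a preimage in the same lap of $f^k$, with the same derivative up to a factor $\exp(r^\varepsilon)$. Therefore
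$$
\int(\rho_k(y)-\rho_k(y+\delta))^+dy\le Cr^{1/C}.
$$
The two densities have the same mass, and $\rho_k\to\rho$ weakly by mixing. Hence $\|\rho-\rho(\cdot+\delta)\|_{L^1}\le C|\delta|^{1/C}$.

Mollify $\rho$ and $1_W$ at scale $\delta$, obtaining $\tilde\rho$ and $\tilde1_W$, and put $\psi=\tilde1_W/\max\{\tilde\rho,K^{-1}\}$. Then $\|\psi\|_\Lip\le C\delta^{-2}$ and $\|\psi\rho-1_W\|_{L^1}\le C\delta^{1/C}$. By (H3) the norm in question is at most $C\delta^{1/C}+C\delta^{-2}e^{-k/K}$. Take $\delta=e^{-k/4K}$.
\end{proof}

\section{A Necessary Condition for a Phase Transition}\label{crit}

Throughout this section $g\in\cG$ satisfies (H4), its critical orbits are infinite, and there is $\chi>0$ with $\frac1n\log D_n(c)\to\chi$ for all $c\in\cC$. Proposition \ref{CE} applies. Constants may depend on $g$.

\begin{theorem}\label{criterion}
Let $c$ be a critical point of maximal order $\ell$. Then $\chi_{\inf}\le\chi/\ell$. If $g$ has a phase transition, then $\chi_{\inf}=\chi/\ell$ and
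$$
\log D_n(c)\ge n\chi-C\log(n+2)\quad\text{for all }n .
$$
\end{theorem}

The proof uses four lemmas.

\begin{lemma}\label{close}
We have $\log D_n(c)\ge\ell_c\,n\chi_{\inf}-C\log(n+2)$.
\end{lemma}
\begin{proof}
Let $r=(n+2)^{-A}$ with $A$ large. For large $n$ choose a small interval $V=[c,x]$ with $|g^{n+1}(V)|=r$. Lemma \ref{dist} gives $|Dg^n|\asymp D_n$ on $g(V)$, so $|g(V)|\le C/D_n$. Consequently $|Dg^{n+1}|\le CD_n^{1/\ell_c}$ on $V$. By (H2), $g^{n+1+k}(V)=I$ for some $k\le C\log n$. So $V$ contains a fixed point of $g^{n+1+k}$. Its multiplier is at most $n^CD_n^{1/\ell_c}$ and at least $e^{n\chi_{\inf}}$.
\end{proof}

\begin{lemma}\label{bind}
For $x\neq c$ close to $c\in\cC$ there is an integer $p=p(x)$, tending to infinity as $x\to c$, such that $g^l(x)$ and $g^l(c)$ lie in the same lap for $1\le l<p$, and
$$
\log|Dg^p(x)|\ge\ell_c^{-1}\log D_{p-1}(c)-C\log(p+1).
$$
The estimates depend only on the constants in (H1), in (H4), and in the relations $|g(x)-g(c)|\asymp|x-c|^{\ell_c}$, $|Dg(x)|\asymp|x-c|^{\ell_c-1}$.
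\end{lemma}
\begin{proof}
Let $W$ be the interval joining $g(c)$ and $g(x)$. Let $n$ be the least integer with $|W|D_n>(n+2)^{-A}$, where $A=A(K)$ is large. Since $D_n\le K^n$, it tends to infinity as $x\to c$. By induction, using (H1) and (H4), for each $l<n$ the interval $g^l(W)$ has length at most $2(l+2)^{-A}$ and avoids $\cC$, and $g^{l+1}|W$ has distortion at most $2$. Thus
$$
|Dg^{n+1}(x)|\ge C^{-1}|W|^{1-1/\ell_c}D_n\ge C^{-1}(n+2)^{-A}D_n^{1/\ell_c}.
$$
Take $p=n+1$.
\end{proof}

Fix a small $\delta>0$. We divide an orbit that avoids $\cC$ into consecutive \emph{blocks}. A block starting at $x$ is a single \emph{free} step if $d(x)\ge\delta$, and is a \emph{bound} block of length $p(x)$ otherwise.

\begin{lemma}\label{minim}
If $\chi_{\inf}<\chi/\ell$, then $\chi(\nu)=\chi_{\inf}$ for some ergodic measure $\nu$.
\end{lemma}
\begin{proof}
Put $\psi=\log|Dg|-\chi_{\inf}$. By Lemma \ref{bind} there is $\kappa>0$ such that, for all small $\delta$, the sum of $\psi$ over a bound block of length $p$ is at least $\kappa p$. Let $p_\delta$ be the least length of a bound block.

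Choose ergodic measures $\nu_k\to\nu_\infty$ with $\nu_k(\psi)\to0$, and a $\nu_k$-typical point $x$. Let $\nu_{k,\delta}$ be a limit of the measures $\frac1n\sum\delta_{g^lx}$, summed over the free steps $l<n$, as $n$ runs through ends of blocks. This measure is carried by $\{d\ge\delta\}$, where $\psi$ is continuous. Moreover $\nu_{k,\delta}\le\nu_k$, $\|g_*\nu_{k,\delta}-\nu_{k,\delta}\|\le2/p_\delta$, and
$$
\nu_k(\psi)\ge\nu_{k,\delta}(\psi)+\kappa(1-\nu_{k,\delta}(I)).
$$
Pass to a limit as $k\to\infty$, and then to a limit as $\delta\to0$. In the second step all measures are at most $\nu_\infty$ and $\psi\in L^1(\nu_\infty)$, so the integrals of $\psi$ converge. We obtain an invariant measure $\nu'$ with $\nu'(I)\le1$ and $0\ge\nu'(\psi)+\kappa(1-\nu'(I))$. Both terms are non-negative, so both vanish. Take an ergodic component of $\nu'$.
\end{proof}

\begin{lemma}\label{key}
For every ergodic measure $\nu$ and every $t\in\R$ we have $P(t)>-t\chi(\nu)$.
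\end{lemma}
\begin{proof}
We have $g^{-1}(\partial I)\subset\partial I\cup\cC$. By exactness, a periodic end point would lie on a critical orbit, so there is none. In particular $x$, $gx$, $g^2x$ are never all in $\partial I$, and it follows that
$$
\dist(g^2x,\partial I)\ge C^{-1}\min\{d(x),d(gx)\}^C .
$$
Since $\chi(\nu)$ is finite, (B) applies to $\nu$.

Define the \emph{defect} of an inverse branch $G$ of $g^n$ to be $\sup_B|\log|DG|+n\chi(\nu)|$. By Atkinson's recurrence theorem for cocycles of mean zero \cite{At}, for a typical backward orbit there are infinitely many $n$ such that $G_n(B)\subset B$ and $G_n$ is a contraction with defect at most $2$. Call these $n$ \emph{returns}. The \emph{word} of an inverse branch lists the laps that it visits, in backward time. Let $\mathbf w$ be the infinite word of $(y_n)_{n\ge1}$.

We claim that there is $M$ such that for every $k$ there are $k$ inverse branches $\Psi_i\colon B\to B$, of defect at most $M$, whose words first differ from $\mathbf w$ at $k$ distinct places.

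Suppose that $\nu$ is non-atomic. If $\mathbf w$ had a return $n$ as a period, then $y_{qn}=G_n^q(y_0)$ would converge to a periodic point, which is impossible. So $\mathbf w$ and its $n$-th shift have a longest common prefix, of finite length $q(n)$. Choose returns with $n_{i+1}>n_i+q(n_i)$ and set $\Psi_i=G_{n_{k+1}}\circ G_{n_i}$. Its word first differs from $\mathbf w$ at the place $n_i+q(n_i)+1$.

Suppose that $\nu$ is periodic. Take $B$ containing only one point of the cycle, and an iterated preimage $z\ne y_0$ of $y_0$ inside $B$. The orbit of $z$ avoids $\cC$, because critical orbits are infinite. Composing the local inverse at $z$ with a long $G_n$ gives a branch $G\colon B\to B$ with $G(y_0)=z$. Its word is not a prefix of $\mathbf w$. Set $\Psi_i=G\circ G_{n_i}$, where the $n_i$ are distinct returns divisible by the period. This proves the claim.

No word of a $\Psi_i$ is a prefix of another. So the $k!$ compositions of all the $\Psi_i$ have distinct words of one length $N$, and hence disjoint images. Each has defect at most $Mk$. The resulting horseshoe gives an invariant measure $\nu'$ with $h_{\nu'}(g)\ge\log(k!)/N$ and $|\chi(\nu')-\chi(\nu)|\le Mk/N$. Thus
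$$
P(t)+t\chi(\nu)\ge(\log k!-|t|Mk)/N,
$$
which is positive for large $k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{criterion}]
Lemma \ref{close} gives $\chi_{\inf}\le\chi/\ell$. By upper semicontinuity, $\chi_{\sup}$ is attained. If $\chi_{\inf}<\chi/\ell$, then $\chi_{\inf}$ is attained too, and Lemma \ref{key} gives \eqref{gap}. So a phase transition requires $\chi_{\inf}=\chi/\ell$. The last assertion is then Lemma \ref{close}.
\end{proof}

\section{Potentials Associated with a Conjugacy Class}\label{approx}

In this section $f$ is a map of $I=[0,1]$ satisfying (H1)--(H3).

\subsection{A vector-valued observable}
For $j\ge0$ and $0\le k\le2^j$ let $e_{jk}(x)=\max\{0,1-|2^jx-k|\}$. For each $j$ these functions form a partition of unity. We consider vectors indexed by the pairs $(j,k)$ and write $\|\cdot\|$ for the $\ell^4$ norm. Let $X^J(x)$ be the vector with coordinates
$$
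(1+j)^4\bigl(e_{jk}(x)-\mu(e_{jk})\bigr)\quad\text{for }j\le J,
$$
and zero for $j>J$. Then $\|X^J\|\le C(1+J)^5$, and $X^J$ has Lipschitz constant at most $C3^J$. For a finitely supported vector $b$ put $\psi_b=\sum(1+j)^4b_{jk}e_{jk}$. Then $\langle b,X^J\rangle=\psi_b-\mu(\psi_b)$ for large $J$.

For Lipschitz $\psi$ write $\bar\psi=\psi-\mu(\psi)$. By (H3) there is $\sigma(\psi)\ge0$ with
\begin{equation}\label{sigma}
\Bigl|\int(S_m\bar\psi)^2d\mu-m\sigma(\psi)^2\Bigr|\le C\|\psi\|_\Lip^2\quad\text{for all }m.
\end{equation}

\begin{lemma}\label{four}
If $n$ is large, $m\le n$ and $J\le\log^2n+1$, then
$$
\int\|S_mX^J\|^4d\mu\le Cm^2+m\log^Cn .
$$
\end{lemma}
\begin{proof}
Let $e=e_{jk}$, $p=\mu(e)$ and $\Gamma(r)=\int\bar e\cdot\bar e\circ f^r d\mu$. We have $|\Gamma(r)|\le\min\{p,C2^je^{-r/K}\}$ and $p\ge2^{-j}/C$, so $\sum_r|\Gamma(r)|\le C(1+j)p$.

Expand $\int(S_m\bar e)^4d\mu$ into fourfold correlations with successive time gaps $r_1,r_2,r_3$. Let $L=\lceil\log^3n\rceil$. We apply (H3), using that $f$ is Lipschitz.
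\begin{itemize}
\item If $r_1>L$, the correlation is $O(e^{-L/C})$.
\item If $r_1\le L$ and $r_2>L^2$, it is $\Gamma(r_1)\Gamma(r_3)+O(e^{-L/C})$.
\item If $r_1\le L$, $r_2\le L^2$ and $r_3>L^3$, it is $O(e^{-L/C})$.
\end{itemize}
There remain at most $CL^6$ triples of gaps, for which the correlation is at most $\int\bar e^4d\mu\le p$ in modulus. Hence
$$
\int(S_m\bar e)^4d\mu\le C\bigl(m^2(1+j)^2p^2+mL^6p+m^4e^{-L/C}\bigr).
$$
Multiply by $(1+j)^{16}$ and sum, using $\sum_k\mu(e_{jk})=1$ and $\mu(e_{jk})\le C2^{-j/K}$.
\end{proof}

\subsection{Approximation from above and below}
Let $g\in\cG$ be conjugate to $f$, with $h\circ f=g\circ h$, and put
$$
\varphi=\log|Dg|\circ h,\qquad\chi=\mu(\varphi).
$$
Constants may now depend also on the constant in (H1) and \eqref{var} for $g$. An interval $W$ is mapped onto $I$ within $C\log(2/|W|)$ steps, and $g$ is Lipschitz. Therefore
\begin{equation}\label{holder}
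|h(x)-h(y)|\ge C^{-1}|x-y|^C,\qquad C\log d-C\le\varphi\le C .
\end{equation}

\begin{lemma}\label{bracket}
There are vectors $b^\pm$ with $\sum_k|b_{jk}^\pm|\le C(1+j)^{-2}$ such that the functions $\varphi_J^\pm=\sum_{j\le J}\sum_k(1+j)^4b^\pm_{jk}e_{jk}$ satisfy
$$
\varphi_J^-\le\max\{\varphi,-J^2\}\le\varphi_J^+,\qquad
\|\varphi-\varphi_J^\pm\|_{L^2(\mu)}\le Ce^{-J/C}.
$$
\end{lemma}
\begin{proof}
Let $\varphi^{(j)}=\max\{\varphi,-j^2\}$. Composition with $h$ preserves variation, so $\var\varphi^{(j)}\le C(1+j)^2$. Define $\varphi_j^+$ as the sum over $k$ of $e_{jk}$ times the maximum of $\varphi^{(j)}$ on the support of $e_{jk}$. Define $\varphi_j^-$ with the minimum, and put $\varphi_{-1}^\pm=0$. The inequalities are clear. Also
$$
\mu(\varphi_j^+-\varphi_j^-)\le C\var\varphi^{(j)}\max_k\mu(e_{jk})\le C(1+j)^22^{-j/K}.
$$
Together with $|\varphi_j^\pm|\le C(1+j)^2$, \eqref{holder} and (H3), this gives the $L^2$ estimate.

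The difference $\varphi_j^\pm-\varphi^\pm_{j-1}$ is a combination of the $e_{jk}$, and its value at $k2^{-j}$ defines $(1+j)^4b_{jk}^\pm$. For $j\ge1$ let $U$ be the ball of radius $3\cdot2^{-j}$ about $k2^{-j}$. The modulus of this value is at most the oscillation of $\varphi^{(j)}$ on $U$ plus $\sup_U(\varphi^{(j-1)}-\varphi^{(j)})$. The oscillations sum to at most $C(1+j)^2$. The supremum is at most $2j$, and by \eqref{holder} it vanishes for all but $C$ values of $k$.
\end{proof}

The next lemma combines Gordin's decomposition \cite{Go} with a Liv\v sic-type argument.

\begin{lemma}\label{livsic}
The numbers $\sigma(\varphi_J^\pm)$ converge to a limit $\sigma(\varphi)$. Suppose that $g$ is Collet-Eckmann and $\sigma(\varphi)=0$. Then the orbits of the turning points are finite, and $\varphi-\chi=u\circ f-u$ almost everywhere, where $u$ is essentially bounded on compact sets disjoint from $\bigcup_{n\ge1}f^n(\cC)$.
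\end{lemma}
\begin{proof}
Let $\mathcal L$ be the adjoint of $v\mapsto v\circ f$ in $L^2(\mu)$. For Lipschitz $\psi$, (H3) gives
$$
\|\mathcal L^k\bar\psi\|_2\le\min\{\|\psi\|_2,\,Ce^{-k/C}\|\psi\|_\Lip\}.
$$
Let $u_\psi=\sum_{k\ge1}\mathcal L^k\bar\psi$. The function $\bar\psi+u_\psi-u_\psi\circ f$ lies in the kernel of $\mathcal L$, so its $L^2$ norm is $\sigma(\psi)$. If $\psi$ is $\varphi_J^\pm-\varphi_{J-1}^\pm$ or $\varphi_J^+-\varphi_J^-$, then $\|u_\psi\|_2\le Ce^{-J/C}$. Hence the functions $u_{\varphi_J^\pm}$ converge in $L^2$ to some $u$, and $\sigma(\varphi_J^\pm)\to\|\varphi-\chi+u-u\circ f\|_2$.

Suppose that this limit is zero. Choose $M$ so that $A=\{|u|\le M\}$ has positive measure. By Egorov's theorem there is $A'\subset A$ of positive measure such that $|A\cap W|/|W|\to1$ as $|W|\to0$, uniformly over intervals $W$ meeting $A'$. Take a $\mu$-typical backward orbit, and $B$ and $G_n$ as in (B). By \eqref{holder}, Lemma \ref{dist} applies to $g$ and $h(G_n(B))$ when $B$ is small. So $S_n\varphi$ oscillates by at most $1$ on $G_n(B)$. Therefore $u$ has essential oscillation at most $2M+1$ on $f^n(A\cap G_n(B))$. Along the infinitely many $n$ with $y_n\in A'$, these sets fill a proportion of $B$ tending to $1$. Thus $u$ is essentially bounded on $B$.

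Take $k$ with $f^k(B)=I$. The identity $u\circ f^k=u+S_k(\varphi-\chi)$ shows that $u$ is essentially bounded above on $I$, and essentially bounded away from the finite set $F=\bigcup_{j=1}^kf^j(\cC)$. For every $n\ge1$, the same identity for $f^n$ near $c\in\cC$ shows that $u$ is essentially unbounded below near $f^n(c)$. So $f^n(c)\in F$.
\end{proof}

\section{Thermodynamics Associated with a Family}\label{fam}

\subsection{Admissible families}
Let $\Lambda$ be a compact interval with dyadic end points. A family $\{f_a\}_{a\in\Lambda}$ of piecewise monotone maps of $[0,1]$ is \emph{admissible} if the following hold.
\begin{enumerate}
\item[(F1)] The turning points $c(a)$ are constant in number, and they and their images are $C^2$ functions of $a$.
\item[(F2)] The map $(a,x)\mapsto f_a(x)$ is Lipschitz. Off the turning points it is $C^2$, its second derivatives are at most $Kd^{-K}$ in modulus, and $|Df_a|\ge K^{-1}d^K$.
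\end{enumerate}
For a turning point $c$ put $\xi_n(a)=f_a^{n+1}(c(a))$. Let $\Omega_K$ be the set of parameters $a$ for which $f_a$ satisfies (H2)--(H4) and the transversality condition
\begin{enumerate}
\item[(H5)] $|\xi_n'(a)|\ge D_n/K$ for all $n\ge K$ and all turning points.
\end{enumerate}
The parameters in $\bigcup_K\Omega_K$ are called \emph{good}.

\begin{theorem}\label{main}
Let $\{f_a\}$ be admissible. The set of good parameters $a$ such that some $g\in\cG$ topologically conjugate to $f_a$ has a phase transition is $\cH_\gamma$-null for every $\gamma<\frac12$.
\end{theorem}

Fix $K$ and a turning point. Constants may depend on the family. For $a,a'\in\Omega_K$, Lemma \ref{mix} bounds $|\mu_a(\psi)-\mu_{a'}(\psi)|$ by $C\|\psi\|_\Lip(e^{-k/C}+C^k|a-a'|)$ for every $k$. Hence
\begin{equation}\label{stab}
|\mu_a(\psi)-\mu_{a'}(\psi)|\le C\|\psi\|_\Lip|a-a'|^{1/C}.
\end{equation}
With the uniform decay of correlations, this shows that $\sigma_a(\psi)$ is continuous on $\Omega_K$.

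\subsection{Parameter windows}
Put $\varepsilon_n=\exp(-\frac12\log^3n)$ and $r_n(a)=\varepsilon_n^2/D_n$. By \eqref{growth}, $e^{-Cn}\le r_n(a)\le e^{-n/C}$ for $a\in\Omega_K$ and large $n$.

\begin{lemma}\label{window}
If $a\in\Omega_K$, $n$ is large and $|a'-a|\le r_n(a)$, then
$$
|\xi_l(a')-\xi_l(a)|\le\varepsilon_n\quad(l\le n),\qquad|\xi_n'(a')/\xi_n'(a)-1|\le\varepsilon_n .
$$
\end{lemma}
\begin{proof}
Assume that $|\xi_j(a')-\xi_j(a)|\le\varepsilon_n^{3/2}$ for all $j<l$ and all such $a'$. By (H4) and (F2), at these points the values of $\log|Df|$ and of $\partial_af$ for $a$ and $a'$ differ by at most $n^C\varepsilon_n^{3/2}$. We have
$$
\xi_l'=Df_a^l(\xi_0)\Bigl(\xi_0'+\sum_{j<l}\frac{\partial_af_a(\xi_j)}{Df_a^{j+1}(\xi_0)}\Bigr),
$$
and $\sum_jD_j^{-1}\le C$ by \eqref{growth}. Hence $|\xi_l'(a')-\xi_l'(a)|\le n^C\varepsilon_n^{3/2}D_l$ and $|\xi'_l(a')|\le CD_l\le n^CD_n$. So $|\xi_l(a')-\xi_l(a)|\le n^C\varepsilon_n^2$, which closes the induction. The case $l=n$ and (H5) give the second estimate.
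\end{proof}

Set $n_i=i^3$ and $m_i=n_{i+1}-n_i$. Let $E\subset\Omega_K$ be any subset. For large $i$ let $\cP_i$ consist of the maximal closed dyadic intervals $\omega\subset\Lambda$ that contain a point $a\in E$ with $|\omega|\le r_{n_i}(a)$. Fix such a point $a_\omega$. By maximality $|\omega|>r_{n_i}(a_\omega)/2$.

The members of $\cP_i$ cover $E$ and have disjoint interiors. By \eqref{growth} we have $r_{n_{i+1}}\le r_{n_i}$. So each member of $\cP_{i+1}$ lies in a member of $\cP_i$, and we call it a \emph{child} of that member.

For $n_i\le l<n_{i+1}$ put $J(l)=\lceil\log^2(i+1)\rceil$. Fix a starting time $N=n_{i_0}$, which will be $0$ until Section \ref{opt}. For $a\in\Omega_K$ define
$$
Z_n(a)=\sum_{N\le l<n}X_a^{J(l)}(\xi_l(a)).
$$
Let $g$, $\varphi$, $\chi$, $b^\pm$ be as in Section \ref{approx} for $f=f_a$. We have $\sum_le^{-J(l)/C}<\infty$. By (H4) and \eqref{holder}, $\varphi(\xi_l)\ge-C\log(l+2)$, which exceeds $-J(l)^2$ for large $l$. So Lemma \ref{bracket} gives
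\begin{equation}\label{sandwich}
\langle b^-,Z_n(a)\rangle-C\le\sum_{N\le l<n}\bigl(\varphi(\xi_l(a))-\chi\bigr)\le\langle b^+,Z_n(a)\rangle+C .
\end{equation}
Thus the one sequence $Z_n(a)$ controls all the maps conjugate to $f_a$.

\subsection{One step of the walk}
In this subsection $i\ge i_0$ is large, $\omega\in\cP_i$, $n=n_i$, $m=m_i$ and $\tau=m/n$. Note that $m\asymp n^{2/3}$. We write $\Ex$ for the Lebesgue average over $\omega$. No estimate depends on $E$, $N$ or $\omega$.

\begin{proposition}\label{step}
For $a'\in E\cap\omega$ and $l\le n$ we have $\|Z_l(a')-Z_l(a_\omega)\|\le1$. There are vector-valued functions $\Delta_k$ on $\omega$, $0\le k\le m$, equal to $Z_{n+k}(a_{\omega'})-Z_n(a_\omega)$ on the interior of each child $\omega'$, such that
$$
\Ex\|\Delta_k\|^4\le Cm^2,\qquad\|\Ex\Delta_m\|\le\log^Cn,
$$
and such that for every finitely supported $b$,
$$
\Ex\langle b,\Delta_m\rangle^2=(\sigma_{a_\omega}(\psi_b)^2+o(1))\,m\qquad(i\to\infty).
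$$
\end{proposition}
\begin{proof}
Write $a=a_\omega$ and $X=X_a^{J(n)}$, and form Birkhoff sums with $f_a$. The Lipschitz constants and the numbers of coordinates involved are at most $e^{C\log^2n}$. So Lemma \ref{window} and \eqref{stab} give the first claim.

Outside the children put $\Delta_k(a')=S_kX(\xi_n(a'))$. If $a'$ lies in a child $\omega'$ and $l\le m$, then
$$
|f_a^l(\xi_n(a'))-\xi_{n+l}(a')|\le C^me^{-n/C},\qquad|\xi_{n+l}(a')-\xi_{n+l}(a_{\omega'})|\le\varepsilon_n .
$$
Since $m=o(n)$, we get $\|\Delta_k-S_kX\circ\xi_n\|\le2$ on all of $\omega$.

By Lemma \ref{window}, the distribution of $\xi_n$ on $\omega$ is within $C\varepsilon_n$, in total variation, of the uniform distribution on $\xi_n(\omega)$. By (H5) this interval has length at least $\varepsilon_n^2/C$. Let $L=\lceil\log^4n\rceil$. By Lemma \ref{mix}, the distribution of $f_a^L\circ\xi_n$ is within $C\varepsilon_n$ of $\mu_a$.

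We can therefore couple $a'$ with a $\mu_a$-distributed point $x$ so that $f_a^L(\xi_n(a'))=f_a^L(x)$ with probability at least $1-C\varepsilon_n$. Then $\Delta_k(a')-S_kX(x)$ has $L^4$ norm at most $\log^Cn$. Now use Lemma \ref{four}, $\mu_a(X)=0$ and \eqref{sigma}.
\end{proof}

Fix a finitely supported $b$ and real numbers $Y$ and $\eta$ with $|\eta|\le1$. Put
\begin{equation}\label{y}
R(z,n)=(\|z\|^2+n)^{1/2},\qquad y(z,n)=\frac{Y+\langle b,z\rangle+\eta R(z,n)}{\sqrt n}.
\end{equation}
With $z=Z_n(a_\omega)$, let $y(\omega)=y(z,n)$ and $y'=y(z+\Delta_m,n+m)$. Thus $y'=y(\omega')$ on each child $\omega'$.

A \emph{test function} is a function $\phi\in C^3(\R)$ with bounded $\phi'$, $\phi''$, $\phi'''$ which is non-negative and non-decreasing on $[0,\infty)$, and satisfies there $\phi^{(r)}(y)=O((1+y)^{-r}(1+\phi(y)))$ for $r=1,2,3$. For $\gamma\in(0,1)$ put
$$
\cD_{\gamma,\sigma}\phi=\gamma\phi-\tfrac12y\phi'+\tfrac12\sigma^2\phi''.
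$$

\begin{lemma}\label{ito}
Let $\phi$ be a test function. If $y=y(\omega)\ge0$ and $\sigma=\sigma_{a_\omega}(\psi_b)\le M$, then
$$
\bigl|(1+\tau)^\gamma\,\Ex\phi(y')-\phi(y)-\tau\cD_{\gamma,\sigma}\phi(y)\bigr|\le(C_1|\eta|+o(1))(1+\phi(y))\tau .
$$
Here $C_1$ depends on $\phi$ and $M$ but not on $b$. The term $o(1)$ may depend on $b$. Neither depends on $Y$.
\end{lemma}
\begin{proof}
Write $\Delta=\Delta_m$, $R=R(z,n)$ and $R'=R(z+\Delta,n+m)$. The function $R$ is convex and $1$-Lipschitz in $z$, so $\Ex R'\ge R-\|\Ex\Delta\|$. The second derivative of the square of the $\ell^4$ norm is bounded by $6$. Hence $\Ex\|z+\Delta_*\|^2\le\|z\|^2+3\Ex\|\Delta_*\|^2$ for $\Delta_*=\Delta-\Ex\Delta$, and so
$$
\Ex R'\le\|\Ex\Delta\|+(R^2+Cm)^{1/2}.
$$
As $\log^Cn=o(m/\sqrt n)$, we obtain $|\Ex R'-R|\le Cm/\sqrt n$. Also $|R'-R|\le\|\Delta\|+\sqrt m$. By Proposition \ref{step}, the variable $\beta=n^{-1/2}(\langle b,\Delta\rangle+\eta(R'-R))$ satisfies
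$$
|\Ex\beta|+|\Ex\beta^2-\sigma^2\tau|\le(C(1+M)|\eta|+o(1))\tau,\qquad\Ex|\beta|^3=o(\tau).
$$
We have $y'=(y+\beta)/\sqrt{1+\tau}$. Expand $\phi(y')$ to second order at $y_1=y/\sqrt{1+\tau}$. Up to errors $O(\tau^2)(1+\phi(y))$ we have $\phi(y_1)=\phi(y)-\frac\tau2y\phi'(y)$ and $\tau\phi''(y_1)=\tau\phi''(y)$. The lemma follows.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
It suffices to treat one set $\Omega_K$. Let $0<\gamma<\gamma'<q/2<1/2$ and $N=0$. Members of $\cP_i$ have length at least $e^{-Cn_i}$. So a subfamily of total length $L$ contributes at most $Cn_i^\gamma L$ to the sums defining $\cH_\gamma$.

{\bf Step 1: law of large numbers.} Take $E=\Omega_K$. By Proposition \ref{step}, the members of $\cP_{i+1}$ on which $\|\Delta_{m_i}\|>m_i^{9/10}$ have total length at most $Cm_i^{-8/5}$. The series $\sum n_i^\gamma m_i^{-8/5}$ converges. So outside an $\cH_\gamma$-null set, $\|Z_{n_{i+1}}-Z_{n_i}\|\le m_i^{9/10}+2$ for all large $i$. Hence $\|Z_n(a)\|=o(n)$, for every turning point.

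Let $a$ be such a parameter and let $g\in\cG$ be conjugate to $f_a$. The orbits of the turning points equidistribute to $\mu_a$, so they are infinite. By \eqref{sandwich}, $\frac1n\log D_n\to\chi$ for all critical points of $g$. The measure $\mu_a$ has positive entropy, since otherwise $f_a$ would be invertible almost everywhere, contrary to (H3). So $\chi=\chi(h_*\mu_a)>0$ by Ruelle's inequality. By \eqref{holder}, $g$ satisfies (H4). Thus Theorem \ref{criterion} applies to $g$, and $\sigma(\varphi)>0$ by Lemma \ref{livsic}.

{\bf Step 2: a test function.} Given an integer $M$, let $\phi\ge0$ be a test function equal to $(y+\theta)^q$ for $y\ge0$, where $\theta>0$. For $\sigma\ge1/M$ and $v=y+\theta$,
$$
\frac{\cD_{\gamma',\sigma}\phi}{\phi}=\gamma'-\frac q2+\frac{q\theta}{2v}-\frac{\sigma^2q(1-q)}{2v^2}\le\gamma'-\frac q2+\frac{q\theta^2M^2}{8(1-q)} .
$$
Fix $\theta$ so small that the right side is negative. Since $\phi\ge\theta^q$ on $[0,\infty)$, Lemma \ref{ito} provides $\eta=\eta(M)>0$ with the following property. For every $b$ and all large $i$,
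\begin{equation}\label{super}
(1+\tau)^{\gamma'}\Ex\phi(y')\le\phi(y(\omega))
\end{equation}
whenever $y(\omega)\ge0$ and $\sigma_{a_\omega}(\psi_b)\in[1/M,M]$. We take $Y=0$.

{\bf Step 3: a countable reduction.} Suppose that the map $g$ in Step 1 has a phase transition. By Theorem \ref{criterion} and \eqref{sandwich}, for some turning point $c$ we have $\langle b^+,Z_n(a)\rangle\ge-C\log(n+2)$. Choose $M$ with $1/M<\sigma(\varphi)<M$ and let $\eta=\eta(M)$. By Lemmas \ref{bracket} and \ref{livsic} there is a finitely supported rational vector $b$ with $\|b-b^+\|_{\ell^1}\le\eta/2$ and $\sigma_a(\psi_b)\in[1/M,M]$. Then
$$
\langle b,Z_n\rangle+\eta R(Z_n,n)\ge\tfrac\eta2\sqrt n-C\log(n+2).
$$
So, for some $i_1$, the parameter $a$ belongs to
$$
E=\{a\in\Omega_K:\ \sigma_a(\psi_b)\in[1/M,M],\ \ y(Z_{n_i}(a),n_i)\ge0\text{ for all }i\ge i_1\}.
$$
This set depends only on the countable data $(c,M,b,i_1)$.

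{\bf Step 4: the estimate.} Form the families $\cP_i$ for this set $E$. Then \eqref{super} holds for all $\omega\in\cP_i$ when $i$ is large. Since $\phi\ge0$, the sum $\sum_{\omega\in\cP_i}|\omega|n_i^{\gamma'}\phi(y(\omega))$ is eventually non-increasing in $i$. As $\phi(y(\omega))\ge\theta^q$, the total length of $\cP_i$ is $O(n_i^{-\gamma'})$. Hence $\cH_\gamma(E)=0$. \qed

\vskip.3in\noindent
{\bf Part II: Applications to Unimodal and Multimodal Maps.}

\section{Typical Values of the Entropy}\label{tent}

An exact unimodal map of entropy $\log s$ is conjugate to the tent map
$$
T_s(x)=\min\{sx+2-s,\ s(1-x)\},\qquad x\in[0,1],
$$
and $\sqrt2<s\le2$ (see \cite{dMvS}). The turning point is $c_s=1-1/s$. Fix a dyadic number $s_0\in(\sqrt2,2)$. The family $\{T_s\}_{s\in[s_0,2]}$ is admissible. We recall some standard facts, all with constants independent of $s$.

By Brucks and Misiurewicz \cite{BM}, $|\xi_n'(s)|\asymp s^n$ for all large $n$, wherever the derivative exists. Our normalization changes their derivative by a bounded factor and a bounded term. This gives (H5).

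If two consecutive images of $W$ contain $c_s$, the next image is $[0,1]$. So $T_s^n(W)\ne[0,1]$ implies $(s^2/2)^{\lfloor n/2\rfloor}|W|\le2$, which gives (H2).

The maps $T_s^2$ satisfy a uniform Lasota-Yorke inequality. Hence the densities of $(T_s^n)_*\Leb$ are uniformly bounded, and $T_s^n$ has at most $Cs^n$ laps. By \cite{KL} the transfer operators have a uniform spectral gap on functions of bounded variation; see also \cite{Sch}. The invariant density is then at least $\frac12$ on an interval of definite length, so by (H2) it is uniformly positive. This gives (H3).

It remains to control recurrence. For $N\ge0$ let $\Lambda_N=[2-2^{-N},2]\cap[s_0,2]$. As $\xi_1=0$ and $\xi_2=2-s$, for $s\in\Lambda_N$ we have
\begin{equation}\label{prefix}
\xi_j(s)\le2^{j-1-N}\le\tfrac18\qquad(1\le j\le N-2).
\end{equation}

\begin{lemma}\label{count}
Let $l\ge N-2$ be large and let $U$ be an interval. The set $\{s\in\Lambda_N:\xi_l(s)-c_s\in U\}$ is a union of at most $Cl2^l$ intervals, of total length at most $Cl2^{-N}|U|$.
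\end{lemma}
\begin{proof}
Cut $\Lambda_N$ into at most $l$ pieces of length at most $1/l$. Consider a piece with right end point $s_1$. A slope at which $\xi_j=c_s$ for the first time is determined by the itinerary of $\xi_0,\dots,\xi_{j-1}$, because the kneading sequence determines the entropy. By \eqref{prefix} the first $N-1$ symbols are fixed. The rest is an itinerary for $T_{s_1}$, since the kneading sequence is monotone in $s$. So the piece contains at most $Cs_1^{l-N}$ such slopes with $j<l$. Between them $\xi_l-c_s$ is monotone, with derivative at least $s_1^l/C$ in modulus. Finally $s_1^{-N}\le C2^{-N}$.
\end{proof}

\begin{theorem}\label{entropy}
The set $\mathcal E$ of entropies of unimodal maps in $\cG$ with a phase transition satisfies $\cH_\gamma(\mathcal E)=0$ for all $\gamma<\frac12$. If $g\in\cG$ is unimodal and its entropy is not in $\mathcal E$, then the conclusions of Proposition \ref{PRL} hold for every $t\in\R$.
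\end{theorem}
\begin{proof}
Apply Lemma \ref{count} with $N=0$ and $U=(-l^{-10},l^{-10})$, and lengthen each interval by $4^{-l}$. This covers $\{s:|\xi_l(s)-c_s|<l^{-10}\}$ by intervals contributing at most $Cl^{\gamma-9}$ to the sums defining $\cH_\gamma$. These bounds are summable, and only countably many slopes have a periodic turning point. So (H4) holds outside an $\cH_\gamma$-null set, and all other slopes are good. Apply Theorem \ref{main}, let $s_0$ decrease to $\sqrt2$, and note that $s\mapsto\log s$ is bi-Lipschitz.
\end{proof}

\section{Smooth Families}\label{smooth}

We call a family of $C^3$ interval maps \emph{smooth} if it is regular in the sense of Gao and Shen \cite{GS}. That is, $f_a(x)$ is $C^1$ in $(a,x)$ and $C^2$ off the critical points, the critical points are $C^2$ in $a$, and near each of them $f_a(x)=f_a(c(a))\pm|\theta_a(x)|^{\ell_c}$ for a $C^2$ family of diffeomorphisms $\theta_a$. Such a family is admissible. At a Collet-Eckmann parameter, (H5) holds for some $K$ exactly when
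\begin{equation}\label{trans}
\sum_{j\ge0}\frac{\partial_af_a(f_a^j(c))}{Df_a^j(f_a(c))}\ne0\quad\text{for every critical point }c .
\end{equation}
At a pre-periodic parameter this is the transversality condition of \cite{PS}. Proposition \ref{CE} and Theorem \ref{main} give at once the following result.

\begin{theorem}\label{multi}
Let $\{f_a\}$ be a smooth family of multimodal maps. Consider the parameters for which $f_a\in\cG$ is Collet-Eckmann and satisfies (H4) and \eqref{trans}. Outside a subset that is $\cH_\gamma$-null for all $\gamma<\frac12$, no map in $\cG$ conjugate to $f_a$ has a phase transition, whatever its critical orders.
\end{theorem}

Now let $\{f_a\}$ be a smooth family of $S$-unimodal maps of an interval $I$, with critical point $0$ and a repelling fixed end point $\beta$. Let $\mathcal T$ be the set of Collet-Eckmann parameters satisfying \eqref{trans}. For $a\in\mathcal T$ all cycles are hyperbolic repelling and $f_a$ is at most finitely renormalizable (see \cite{dMvS}). Let $p$ be the period of its last renormalization, with $p=1$ if there is none. Let $I_a$ be the interval with end points $f_a^p(0)$ and $f_a^{2p}(0)$. Then $f_a^p|I_a\in\cG$.

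By the Main Theorem of \cite{GS}, each point of $\mathcal T$ interior to the parameter interval is a Lebesgue density point of the set of parameters in $\mathcal T$ that satisfy (H4) for some $K$. In particular, $\mathcal T$ has positive measure near every transverse pre-periodic parameter $a^*$. For the case where $a^*$ is an end point, see \cite{TTY}.

\begin{theorem}\label{uni}
For Lebesgue almost every $a\in\mathcal T$ the following statements hold.
\begin{enumerate}
\item[1.] The map $f_a^p|I_a$, and every map in $\cG$ conjugate to it, has real analytic pressure on $\R$ and a unique equilibrium measure for every real $t$. This measure has exponential decay of correlations and satisfies the central limit theorem for Lipschitz functions.
\item[2.] Suppose that $p=1$, and consider all invariant measures on $I$. Let $\lambda=\log|Df_a(\beta)|$. If $\lambda$ lies in the interval $[\chi_{\inf},\chi_{\sup}]$ of $f_a|I_a$, the pressure is real analytic on $\R$ and the equilibrium measure is unique for every $t$. Otherwise this holds except at exactly one value of $t$, at which there are two ergodic equilibrium measures.
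\end{enumerate}
\end{theorem}
\begin{proof}
By \cite{GS} and the density theorem, almost every $a\in\mathcal T$ satisfies (H4). A pre-periodic parameter in $\mathcal T$ is an isolated zero of some function $\xi_k-\xi_l$, because $|\xi_k'|\to\infty$. So there are only countably many of them.

For any other $a\in\mathcal T$ the point $f_a^{3p}(0)$ is interior to $I_a$. Hence for $a'$ near $a$ the map $f_{a'}^p$ is a unimodal self-map of the interval with end points $f_{a'}^p(0)$ and $f_{a'}^{2p}(0)$. Rescaled to $[0,1]$, these maps form a smooth family. The Collet-Eckmann condition, (H4) and (H5) pass to this family. Countably many such families suffice, so Statement 1 follows from Theorem \ref{multi} and Proposition \ref{PRL}.

If $p=1$, the only ergodic measure not carried by $I_a$ is the Dirac mass at $\beta$. So the pressure on $I$ is $\max\{P(t),-t\lambda\}$, where $P$ is the pressure on $I_a$. In the first case $P(t)+t\lambda>0$ for all $t$, by \eqref{gap}. In the second case the derivative of $P(t)+t\lambda$ has constant sign and is bounded away from zero, so this function has exactly one zero.
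\end{proof}

\section{Optimality of the Exponent}\label{opt}

\begin{theorem}\label{sharp}
For every $\gamma>\frac12$ we have $\cH_\gamma(\mathcal E)=\infty$. This remains true if we count only Collet-Eckmann polynomials of degree four that have no equilibrium measure for large $t$.
\end{theorem}

It suffices to prove that this set has positive $\cH_\gamma$ measure for each $\gamma\in(\frac12,1)$. We fix such a $\gamma$ and take $s_0=3/2$.

\subsection{A family of polynomials}
Let $Q(x)=4x(1-x)$. For a small fixed $\alpha>0$ put $g_*=Q+\alpha Q(1-Q)$. The maps $\lambda g_*$, $0<\lambda\le1$, are $S$-unimodal on $[0,1]$.

Let $s$ be close to $2$, with $c_s$ non-periodic. By kneading theory \cite{dMvS} there is $\lambda=\lambda(s)$ such that $\lambda g_*$ has the kneading sequence of $T_s$. Its restriction $g_s$ to the interval $[\lambda g_*(\lambda),\lambda]$ belongs to $\cG$ and is conjugate to $T_s$ by an increasing homeomorphism $h_s$. We have $g_2=g_*$, and $\lambda(s)\to1$ as $s\to2$. Also $h_s\to h_2$ uniformly, because these maps are monotone and match the preimages of the turning points.

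Let $\varphi_s$, $\chi_s$ and $b^\pm(s)$ be the objects of Section \ref{approx}. The constants there are uniform in $s$, and $\max\{\varphi_s,-M\}$ converges uniformly for each $M$. By Lemma \ref{bracket} and \eqref{stab},
\begin{equation}\label{cont}
\chi_s\to\chi_2,\qquad\|b^-(s)-b^-(2)\|_{\ell^1}\to0\qquad(s\to2).
\end{equation}

Let $w(x)=(x(1-x))^{-1/2}$. Since $1-g_*=(1-Q)(1-\alpha Q)$, a computation gives
\begin{equation}\label{metric}
|D(\lambda g_*)|\,\frac{w\circ(\lambda g_*)}{w}=(2+O(\alpha))\Bigl(\frac{\lambda(1-g_*)}{1-\lambda g_*}\Bigr)^{1/2}.
\end{equation}
Taking $\lambda=1$ and integrating the logarithm, we get $\chi_2=\log2+O(\alpha)$. So we may assume that $\chi_s\le0.7$.

\begin{lemma}\label{positive}
The number $\sigma_*=\sigma(\varphi_2)$ is positive.
\end{lemma}
\begin{proof}
Otherwise, by Lemma \ref{livsic} and continuity, $\log|Dg_*^n(x)|-n\chi_2$ is bounded as long as $x$ and $g_*^n(x)$ stay in a compact subset of $(0,1)$. At the interior fixed point $x_*$ this gives $e^{\chi_2}=|Dg_*(x_*)|$.

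Let $x$ tend to $\frac12$, and let $n$ be the time at which its orbit leaves a fixed small neighborhood of $0$. Then $|x-\frac12|^2Dg_*(0)^n\asymp1$, so $|Dg_*^n(x)|\asymp Dg_*(0)^{n/2}$. This gives $e^{2\chi_2}=Dg_*(0)=4+4\alpha$. However, $x_*=\frac34+\frac\alpha{16}+O(\alpha^2)$ and $|Dg_*(x_*)|^2=4-2\alpha+O(\alpha^2)$, a contradiction.
\end{proof}

\begin{lemma}\label{freeze}
Given $A$ and $\kappa\in(0,1)$, the following holds for $s<2$ close enough to $2$. Suppose that $g_s$ satisfies (H4) with constant $A$, its critical orbit is infinite, $\frac1n\log D_n\to\chi_s$, and
$$
\log D_n\ge n\chi_s+\kappa\sqrt n\quad\text{for all }n.
$$
Then for all large $t$ we have $P(t)=-t\chi_s/2$ and there is no equilibrium measure. In particular $g_s$ has a phase transition.
\end{lemma}
\begin{proof}
Divide orbits into blocks as in Section \ref{crit}. The \emph{gain} of a block of length $p$ starting at $x$ is
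$$
\log\bigl(|Dg_s^p(x)|\,w(g_s^px)/w(x)\bigr)-p\chi_s/2 .
$$
We have $w\ge2$, and $w\le4$ near $\frac12$. By Lemma \ref{bind} there is $\delta$, independent of $s$, such that every bound block has gain at least $\kappa\sqrt p/4$. For $s$ close to $2$, by \eqref{metric} every free step has gain at least $\log1.9-0.35>\kappa/4$.

The function $w$ is bounded on the domain of $g_s$. So if an orbit segment of length $n$ consists of blocks of lengths $p_j$, then
\begin{equation}\label{gain}
\frac\kappa4\sum_j\sqrt{p_j}\le\log|Dg_s^n(x)|-n\chi_s/2+C(s).
\end{equation}
The itinerary of a block is determined by its length and its first symbol. Choose $t_*$ with $2\sum_{p\ge1}e^{-t_*\kappa\sqrt p/4}\le\frac12$. Then at most $e^{t_*G}$ itineraries arise from segments for which the left side of \eqref{gain} is at most $G$.

Let $\nu$ be ergodic and $\varepsilon>0$. For $\nu$-almost every point and infinitely many $n$, the itinerary of length $n$ therefore belongs to a fixed set of at most $\exp(nt_*(\chi(\nu)-\chi_s/2+\varepsilon))$ words. The Shannon-McMillan-Breiman theorem and the Borel-Cantelli lemma give
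$$
0\le h_\nu(g_s)\le t_*(\chi(\nu)-\chi_s/2).
$$
So $P(t)\le-t\chi_s/2$ for $t\ge t_*$. The reverse inequality holds because $\chi_{\inf}\le\chi_s/2$, by Theorem \ref{criterion}. For $t>t_*$ an ergodic equilibrium measure would have $\chi(\nu)=\chi_s/2$, contrary to Lemma \ref{key}. Finally, $P$ is not analytic because $P(0)>0$.
\end{proof}

\subsection{A set of slopes}
We choose the constants in the following order: a test function $\phi$, then $\eta$, then $b$, and finally a large $N=n_{i_0}$.

Put $\kappa=(2\gamma-1)/8$, define $\theta>0$ by $2\sigma_*^2\theta^2=\kappa$, and let
$$
\phi=\mathsf t+\kappa\mathsf t^2,\qquad\mathsf t(y)=\tanh(\theta y).
$$
This is a test function, $|\phi|\le2$, and $\phi\le0$ on $(-\infty,0]$. Let $y\ge0$ and $\sigma\in[\sigma_*/2,2\sigma_*]$. Using $\theta y(1-\mathsf t^2)\le\mathsf t$ and $\sigma^2\theta^2\le2\kappa$, we find
$$
\cD_{\gamma,\sigma}\mathsf t\ge2\kappa\mathsf t,\qquad\cD_{\gamma,\sigma}\mathsf t^2\ge\sigma^2\theta^2-2\mathsf t .
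$$
Hence $\cD_{\gamma,\sigma}\phi\ge\kappa^2/8$.

Work in the parameter interval $\Lambda_N$, and let
$$
E=\{s\in\Lambda_N:|\xi_l(s)-c_s|\ge(l+2)^{-10}\text{ for all }l\ge0\}.
$$
This compact set lies in $\Omega_K$ with $K$ independent of $N$. For $i\ge i_0$ the radii $r_{n_i}$ are less than $2^{-N}$, so the families $\cP_i$ are defined and the estimates of Section \ref{fam} hold with the same constants. Let $E_i$ be the union of $\cP_i$. We claim that
\begin{equation}\label{loss}
|E|\ge2^{-N-1},\qquad|E_i\setminus E|\le Cn_i^{-8}2^{-N}\quad(i\ge i_0).
\end{equation}
By \eqref{prefix}, the inequality defining $E$ can fail only for $l\ge N-1$. Summing the bound of Lemma \ref{count} over these $l$ gives the first estimate. Summing over $l>n_i$ accounts for the points of $E_i$ that fail after time $n_i$. If a point of $E_i$ fails at a time $l\le n_i$, then $|\xi_l-c_s|$ is within $2\varepsilon_{n_i}$ of $(l+2)^{-10}$, by Lemma \ref{window}. By Lemma \ref{count} such points have measure at most $Cn_i^2\varepsilon_{n_i}2^{-N}$. This proves \eqref{loss}.

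Choose $\eta\in(0,1)$ with $3C_1\eta\le\kappa^2/32$, where $C_1$ is given by Lemma \ref{ito} for $M=2\sigma_*$. Let $b$ be a truncation of $b^-(2)$ with $\|b-b^-(2)\|_{\ell^1}<\eta/4$ and $\sigma_2(\psi_b)\in(\sigma_*/2,2\sigma_*)$. For large $N$, by \eqref{cont} and the continuity of $\sigma_s$, every $s\in E$ satisfies
$$
\|b-b^-(s)\|_{\ell^1}\le\eta/2,\qquad\sigma_s(\psi_b)\in[\sigma_*/2,2\sigma_*].
$$
Define $y$ by \eqref{y} with $Y=N/2$ and with $-\eta$ in place of $\eta$. For large $N$, Lemma \ref{ito} gives
\begin{equation}\label{sub}
(1+\tau)^\gamma\Ex\phi(y')\ge\phi(y(\omega))+\kappa^2\tau/16\quad\text{whenever }y(\omega)\ge0 .
\end{equation}

We now select families $\mathcal S_i\subset\cP_i$. Put $\mathcal S_{i_0}=\cP_{i_0}$. Since $Z_N=0$, its members have $y(\omega)\ge1$. A child $\omega'$ of $\omega\in\mathcal S_i$ belongs to $\mathcal S_{i+1}$ if
\begin{equation}\label{survive}
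y(\omega')>0\qquad\text{and}\qquad\max_{k\le m_i}\|\Delta_k\|\le\sqrt{n_i}/\log n_i\ \text{ on }\omega' .
\end{equation}
Write $n=n_i$ and $m=m_i$. Consecutive $\Delta_k$ differ by at most $\log^Cn$. Apply Chebyshev's inequality and Proposition \ref{step} at the multiples $k$ of $\lfloor n^{2/5}\rfloor$. The children violating the second condition then fill a proportion of $\omega$ at most
$$
Cmn^{-2/5}\cdot m^2n^{-2}\log^4n=o(\tau).
$$
Discarding the children that violate the first condition removes only non-positive values of $\phi$. The part of $\omega$ not covered by children lies in $\omega\setminus E$, up to end points. So \eqref{sub} shows that $V(\omega)=|\omega|n_i^\gamma\phi(y(\omega))$ satisfies
\begin{equation}\label{V}
\sum_{\omega'\in\mathcal S_{i+1},\ \omega'\subset\omega}V(\omega')\ge V(\omega)-Cn_i^\gamma|\omega\setminus E|\qquad(\omega\in\mathcal S_i).
\end{equation}
Let $\Sigma$ be the intersection over $i$ of the unions of the $\mathcal S_i$. It is a compact subset of $E$.

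\begin{lemma}\label{large}
If $N$ is large, then $\cH_\gamma(\Sigma)>0$.
\end{lemma}
\begin{proof}
Take a finite cover of $\Sigma$ by short open intervals $U$. Let $i(U)$ be the least $i\ge i_0$ such that all members of $\cP_i$ are shorter than $U$. Then $n_{i(U)}\le C\log(1/|U|)$. Let $\mathcal Q$ consist of the members of $\mathcal S_{i(U)}$ that meet $U$, for all $U$. Then
$$
\sum_{\omega\in\mathcal Q}V(\omega)\le C\sum_U|U|\log^\gamma(1/|U|).
$$
By compactness, for large $i$ every member of $\mathcal S_i$ is covered by the intervals $U$, and so descends from a member of $\mathcal Q$. Iterate \eqref{V} from level $i_0$, stopping at members of $\mathcal Q$. With \eqref{loss} we obtain
$$
\sum_{\omega\in\mathcal Q}V(\omega)\ge|E|N^\gamma\phi(1)-C2^{-N}\sum_{i\ge i_0}n_i^{\gamma-8}.
$$
For large $N$ this is a positive number independent of the cover.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
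Let $s\in\Sigma\setminus\{2\}$. We verify the hypotheses of Lemma \ref{freeze} with constants independent of $N$. Condition (H4) for $g_s$ follows from \eqref{holder}. By \eqref{survive}, $\|Z_n(s)\|=o(n)$. Hence the critical orbit is infinite, and $\frac1n\log D_n\to\chi_s$ by \eqref{sandwich}. Put
$$
u_n=\log D_n-n\chi_s=\sum_{l<n}(\varphi_s(\xi_l(s))-\chi_s).
$$

We have $|Dg_*|>4$ at both end points. By \eqref{prefix} and the convergence of $h_s$, it follows that $\varphi_s(\xi_l)\ge\log3.9$ for $0\le l\le N-C$. The remaining terms with $l<N$ are at least $-C\log N$. Since $\log3.9-0.7>0.6$, we get $u_n\ge n/2$ for all $n\le N$ when $N$ is large.

Now let $n_i\le n\le n_{i+1}$ with $i\ge i_0$. Take $\omega'\in\mathcal S_{i+1}$ containing $s$, its parent $\omega$, and $z=Z_{n_i}(a_\omega)$. By Proposition \ref{step} and \eqref{survive}, $\|Z_n(s)-z\|\le\sqrt{n_i}/\log n_i+1$. As $y(\omega)>0$,
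$$
N/2+\langle b,z\rangle\ge\eta R(z,n_i)\ge\tfrac\eta2\|z\|+\tfrac\eta2\sqrt{n_i}.
$$
So \eqref{sandwich} gives
$$
u_n\ge N/2+\langle b^-(s),Z_n(s)\rangle-C\ge\tfrac\eta2\sqrt{n_i}-C\sqrt{n_i}/\log n_i\ge\tfrac\eta4\sqrt n .
$$
Thus $u_n\ge\frac\eta4\sqrt n$ for all $n$, and Lemma \ref{freeze} applies once $N$ is large. Therefore $\log s\in\mathcal E$ for all $s\in\Sigma\setminus\{2\}$, and Lemma \ref{large} completes the proof.
\end{proof}

\end{document}
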